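\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Sm}{\mathfrak{S}}
\newcommand{\Um}{\mathfrak{U}}
\newcommand{\Vm}{\mathfrak{V}}
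\newcommand{\Xm}{\mathfrak{X}}
\newcommand{\Ym}{\mathfrak{Y}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Units and integral points]
{Units and integral points:\\ counterexamples to the integral\\ Manin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that Manin's conjecture for integral points, as formulated by Santens, fails whichever thin set is removed. On a smooth log Fano variety with an ample polarization, the counting function has no asymptotic formula of the shape $cB^a(\log B)^{b-1}$. On a log Fano variety with terminal singularities, the number of integral points of log anticanonical height at most $B$ exceeds $B$ times every power of $\log B$. The same happens on its desingularization, which is weak log Fano, both for the log anticanonical height and for ample heights. The excess is produced by the units of a cubic field.
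\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In how many ways is the trace of a cubic integer a sum of four squares? Let $K$ be a cubic field with ring of integers $\Oc$. The solutions of
\begin{equation}\label{eq:intro}
  x_1^2+x_2^2+x_3^2+x_4^2=\Tr_{K/\Q}(uv)
\end{equation}
with $x\in\Z^4$ and coprime $u,v\in\Oc$ are integral points on the complement of three conjugate subvarieties of codimension two in a smooth quadric. Blowing these up yields a log Fano variety, so Manin's program predicts how many solutions of bounded height there are.

For rational points, this program goes back to \cite{FMT,BM}. Since the work of Batyrev and Tschinkel \cite{BT96}, it has been known that a Zariski dense set of points may have to be discarded. A thin set is expected to suffice, and Lehmann, Sengupta, and Tanimoto \cite{LST} proved that this accounts for the geometric sources of accumulation when the polarization is nef and big. For integral points, Santens \cite{Santens} has formulated a general conjecture, building on work of Chambert-Loir and Tschinkel \cite{CLT10} and of Wilsch \cite{Wilsch}. The evidence includes partial compactifications of vector groups \cite{CLT12}, toric varieties \cite{Santens}, certain del Pezzo surfaces (see \cite{BDOW}), and a family of spherical threefolds studied by Derenthal and Wilsch \cite{DW}.

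The purpose of this article is to show that integral points can accumulate for an arithmetic reason that no thin set accounts for.

\subsection{The integral Manin conjecture}

We use the setting of \cite[\S\,1.1]{DW}. Let $\Xc=(\Xm,D,L)$ consist of a flat proper model $\Xm$ over $\Z$ of a smooth projective variety $X$, a divisor $D\subset X$ with geometrically strict normal crossings, and a metrized nef and big $\Q$-divisor $L$. The pair $(X,D)$ is \emph{log Fano} if $-K_X-D$ is ample, and \emph{weak log Fano} if this class is nef and big. Put $U=X\setminus D$ and $\Um=\Xm\setminus\overline D$, and for $Z\subset X(\Q)$ let
\[
  N_{\Xc,Z}(B)=\#\{x\in\Um(\Z)\setminus Z \mid H_L(x)\le B\}.
\]
Recall that $Z$ is \emph{thin} if it is covered by a proper closed subset and the images of the rational points of finitely many generically finite covers of degree at least two. For log Fano pairs, the conjecture predicts that
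\begin{equation}\label{eq:conjecture}
  N_{\Xc,Z}(B)\sim c(\Xc)B^{a(\Xc)}(\log B)^{b(\Xc)-1}
\end{equation}
for a suitable thin set $Z$ and some $c(\Xc)>0$. If the geometric components of $D$ are real and have a real point in common, then
\begin{equation}\label{eq:a}
  a(\Xc)=\inf\{t\in\R\mid K_X+D+tL\in\Eff(X)\}.
\end{equation}
One calls $\Xc$ \emph{adjoint rigid} if the adjoint class $K_X+D+a(\Xc)L$ has Iitaka dimension zero. Otherwise, \cite[Conj.~1.1]{DW} describes $c(\Xc)$ as a sum over the fibers of the Iitaka fibration.

Some hypotheses are needed. The set $\Um(\Z)$ should not be thin. Moreover, Santens gives an example in which nonconstant invertible functions on $U_{\Qbar}$ cause pathological behavior, and he therefore excludes such functions \cite[\S\,1.2]{Santens}. All our examples satisfy both hypotheses. The first follows from the lower bounds below, and the second holds because $U$ is geometrically simply connected. For the version of the conjecture that treats each face of the analytic Clemens complex separately, see Remark~\ref{rmk:faces}.

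\subsection{The counterexamples}

The first one is defined by \eqref{eq:intro} for $K=\Q(\sqrt[3]{2})$.

\begin{theorem}\label{thm:smooth}
  There is a smooth log Fano eightfold $\Xc=(\Xm,D,L)$ with $L$ ample and $U$ geometrically simply connected for which
  \begin{equation}\label{eq:smooth-upper}
    N_{\Xc,\emptyset}(B)\ll B^2\log\log B,
  \end{equation}
  while for every thin set $Z\subset X(\Q)$ there are $\delta>0$ and arbitrarily large $B$ with
  \begin{equation}\label{eq:smooth-lower}
    N_{\Xc,Z}(B)\ge B^2(\log\log\log B)^{\delta}.
  \end{equation}
  In particular, $N_{\Xc,Z}(B)\sim cB^a(\log B)^{b-1}$ does not hold for any thin set $Z$, any $a,b\in\R$, and any $c>0$.
\end{theorem}

Indeed, such a formula together with \eqref{eq:smooth-upper} would force $N_{\Xc,Z}(B)\ll B^2$. Thus \eqref{eq:conjecture} is false, however its constants are defined.

The excess in \eqref{eq:smooth-lower} is small, and one might hope to absorb it by averaging over $B$, by assuming adjoint rigidity, or by asking that the boundary components share a real point. The second example, defined by
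\begin{equation}\label{eq:intro2}
  w(x_2^2-x_1x_3)=\Tr_{K/\Q}(u)
\end{equation}
for $K=\Q(\cos(2\pi/7))$, is immune to all of these remedies.

\begin{theorem}\label{thm:superlog}
  There are a smooth projective eightfold $X$ over $\Q$ with a model $\Xm$, a divisor $D$ with geometrically strict normal crossings whose geometric components are real and share a rational point, a prime divisor $G$, and a constant $\kappa>0$ with the following properties. For rational $e\in[0,\frac12]$, put
  \[
    L_e=-K_X-D+eG\quad\text{and}\quad \Xc_e=(\Xm,D,L_e).
  \]
  \begin{enumerate}
    \item[(i)] The log anticanonical class $L_0$ is nef and big, and $L_e$ is ample for $0<e<\frac12$. There is a birational morphism $\pi\colon X\to X'$ with exceptional locus $G$ such that $X'$ is terminal, $D=\pi^*D'$, the pair $(X',D')$ is divisorially log terminal, $-K_{X'}-D'$ is ample, and $L_{1/2}=\pi^*(-K_{X'}-D')$.
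    \item[(ii)] Both $U$ and $U\setminus G$ are geometrically simply connected, and each $\Xc_e$ is adjoint rigid with $a(\Xc_e)=1$.
    \item[(iii)] For every thin set $Z\subset X(\Q)$ and all sufficiently large $B$,
    \begin{equation}\label{eq:superlog}
      N_{\Xc_e,Z}(B)\ge B\exp\bigl((\log\log B)^{1+\kappa}\bigr).
    \end{equation}
    \item[(iv)] There is a proper closed subset $Z_0\subset X$ with $N_{\Xc_e,Z_0(\Q)}(B)\le B^{1+o(1)}$.
  \end{enumerate}
\end{theorem}

So the exponent of $B$ is the expected one, but no power of $\log B$ is large enough. Points on a singular Fano variety are counted by pulling back its polarization to a desingularization \cite{BT98}. The case $e=\frac12$ is therefore the problem of counting integral points of bounded log anticanonical height on the terminal log Fano variety $(X',D')$.

Our construction also exposes a milder defect of \cite[Conj.~1.1]{DW}, in which $b(\Xc)$ is the codimension of the smallest face of $\Eff(X)$ that contains the adjoint class. This description overlooks the units that appear when the boundary components are real without being rational.

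\begin{prop}\label{prop:real}
  There is a smooth log Fano eightfold $\Xc$ with $L$ ample and $U$ geometrically simply connected, whose geometric boundary components are real and share a rational point, such that $a(\Xc)=2$, the codimension above is $1$, and $N_{\Xc,Z}(B)\gg_Z B^2(\log B)^2$ for every thin set $Z$ and all large $B$.
\end{prop}

One case of \eqref{eq:conjecture} is not refuted here: that of the log anticanonical height on a pair that is both smooth and log Fano. Nor do our results bear on Manin's conjecture for rational points.

\subsection{The source of the excess}

Each of our varieties maps to $\Res_{K/\Q}\PP^1$ by $(u:v)$. In Theorem~\ref{thm:smooth}, this is the Iitaka fibration. Its fibers in $U$ have nonconstant invertible functions over $\Qbar$, even though $U$ has none, and the integral points in a fiber lie over pairs $(\eps^k\alpha,\eps^k\beta)$, where $\eps$ is a unit. Along such an orbit, the right-hand side of \eqref{eq:intro} or \eqref{eq:intro2} is a linear recurrence $n_k$, and the number of points over the $k$-th pair is governed by
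\[
  \sum_{d\mid n_k}d^{-1}\qquad\text{or}\qquad\sum_{d\mid n_k}d^{-e},
\]
respectively. If $n_0=0$, then $n_k$ is divisible by every prime modulo which the order of $\eps$ divides $k$. For suitable $k$, there are far more such primes than a random model would allow.

This device is classical. It underlies Erd\H{o}s's approach to Carmichael numbers \cite{Erdos56}, which was carried out by Alford, Granville, and Pomerance \cite{AGP}. It also explains the large values of $\sum_{d\mid 2^k-1}d^{-1}$ \cite{Erdos71} and of $\gcd(2^k-1,3^k-1)$ \cite{BCZ}. What we add is its realization on log Fano varieties, and the fact that the resulting points escape every thin set (Proposition~\ref{prop:thin}). The latter is the reason for taking $K$ cubic: the unit translates of the line $\Tr=0$ are then Zariski dense among all lines in a plane, so that Bertini's theorem applies.

Apart from the example of Santens mentioned above, the closest earlier result is due to Lehmann and Tanimoto \cite{LT}. They disprove the thin set version of Manin's conjecture for rational points on a threefold whose anticanonical class is merely big, using infinitely many subvarieties that each contribute a larger power of $B$. Our polarizations are ample, or at least nef and big, and the upper bounds in Theorems~\ref{thm:smooth} and~\ref{thm:superlog} rule out that mechanism.

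\section{The eightfolds}\label{sec:geometry}

Let $K$ be a cubic field with embeddings $\sigma_1,\sigma_2,\sigma_3$, of which $\sigma_1$ is real. Fixing a basis of $\Oc$, we regard a variable $u$ with values in $K$ as a triple of rational variables. Its conjugates $u_i=\sigma_i(u)$ are then independent linear forms over $\Qbar$. We write $\norm{u,v}=\max_i\{|u_i|,|v_i|\}$, and $|x|$ for the maximum norm of a real vector $x$.

Let $W=\Res_{K/\Q}\PP^1$, so that $W_{\Qbar}=(\PP^1)^3$ and $W(\Q)=\PP^1(K)$. The function
\[
  H_K(u:v)=\Nm(u\Oc+v\Oc)^{-1}\prod_{i=1}^3\max\{|u_i|,|v_i|\}\ge1
\]
is a height for the class of tridegree $(1,1,1)$. By Schanuel's theorem \cite{Schanuel},
\begin{equation}\label{eq:schanuel}
  \#\{t\in W(\Q)\mid H_K(t)\le T\}\ll T^2.
\end{equation}

\subsection{Blowing up conjugate subvarieties}\label{sec:blowup}

Let $Y$ be a smooth projective variety over $\Q$, and let the six coordinates of $u$ and $v$ be sections of a line bundle of class $M$. Suppose that the subschemes $S_i=V(u_i,v_i)\subset Y_{\Qbar}$ are irreducible. Suppose also that they are \emph{transversal}: at each geometric point, the pairs $(u_i,v_i)$ that vanish there together form part of a system of local coordinates.

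The product of the ideals of $S_1,S_2,S_3$ defines a subscheme $S\subset Y$ over $\Q$. Let $X$ be the blow-up of $Y$ in $S$. By transversality, $X_{\Qbar}$ is the fiber product of the blow-ups in the three $S_i$, that is,
\[
  X_{\Qbar}=\{u_it_i=v_is_i\text{ for }i=1,2,3\}\subset Y_{\Qbar}\times(\PP^1)^3.
\]
Hence $X$ is smooth, and the exceptional divisors $D_1,D_2,D_3$ have strict normal crossings. Moreover, $X$ is a closed subvariety of $Y\times W$, and the second projection $\phi\colon X\to W$ extends $(u:v)$.

Let $F$ be the pullback under $\phi$ of the class $(1,1,1)$. Classes on $Y$ keep their names on $X$. The sum of an ample class on $Y$ and a positive multiple of $F$ is ample on $X$. From $D_1+D_2+D_3\sim 3M-F$ and $K_X=K_Y+D_1+D_2+D_3$, we obtain
\begin{equation}\label{eq:canonical}
  -K_X-D_1-D_2-D_3=-K_Y-6M+2F.
\end{equation}

\subsection{The quadrics}\label{sec:quadrics}

Let $Q$ be one of the forms $x_1^2+x_2^2+x_3^2+x_4^2$ and $x_1x_4-x_2x_3$. Consider the smooth quadric
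\[
  Y=\{Q(x)=\Tr(uv)\}\subset\PP^9
\]
with its hyperplane class $M$. As $\Tr(uv)=\sum u_iv_i$, each $S_i$ is a smooth quadric of dimension six. At any point of $Y$, either $x$ or one of the pairs $(u_i,v_i)$ is nonzero, and then so is the derivative of the equation with respect to one of the variables in that group. This proves transversality.

Let $X$ be as in Section~\ref{sec:blowup}, and put
\[
  D=D_1+D_2+D_3\quad\text{and}\quad L=M+2F.
\]
Then $L$ is ample, and so is $-K_X-D=2M+2F$ by \eqref{eq:canonical}. The variety $U=Y\setminus S$ is geometrically simply connected and has no nonconstant regular functions, because $S$ has codimension two.

The class $K_X+D+2L=2F$ is effective and nonzero, but not big. Therefore, the infimum \eqref{eq:a} equals $2$, and the Iitaka fibration is $\phi$. As $\Pic(X)$ has rank two, the smallest face of $\Eff(X)$ containing $2F$ has codimension one. Finally, if $Q=x_1x_4-x_2x_3$, then the fiber of $X\to Y$ over the point $x=(1,0,0,0)$, $u=v=0$ is a copy of $W$ contained in all three $D_i$.

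\subsection{A weak log Fano variety and its terminal model}\label{sec:weak}

Consider the smooth split toric variety whose Picard group has a basis $A,M,P$ and whose Cox coordinates have the following degrees:
\[
  \begin{array}{c|c|c|c|c}
    x_1,x_2,x_3 & w & u,v & y & z\\ \hline
    A & M-2A & M & P-M & P
  \end{array}
\]
None of the groups $x$, $(w,u,v)$, and $(y,z)$ is allowed to vanish. This is a $\PP^1$-bundle over a $\PP^6$-bundle over $\PP^2$. The classes $A$, $M$, and $P$ are base point free: the first is generated by the $x_i$, the second by $u$, $v$, and the $wx_ix_j$, and the third by $z$ and the products of $y$ with sections of $M$. Together they define a closed embedding into a product of projective spaces, so their combinations with positive coefficients are ample.

Let $Y$ be the hypersurface of class $M$ given by
\[
  w(x_2^2-x_1x_3)=\Tr(u).
\]
Solving for one of the $u_i$ shows that $Y_{\Qbar}$ and each $S_i$ are towers of projective bundles over $\PP^2$. At a point outside $S_i$, the derivative of the equation with respect to $u_i$ is nonzero. At a point of $S_1\cap S_2\cap S_3$, we have $w\ne0$, so the derivative with respect to some $x_j$ is nonzero. Consequently, the $S_i$ are transversal, and those of $w$ and $y$ that vanish at a given point can be added to the local coordinates.

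Let $X$ be as in Section~\ref{sec:blowup}. Let $D_0$ and $G$ be the preimages in $X$ of $V(y)$ and $V(w)$, and put $D=D_0+D_1+D_2+D_3$. Then $D+G$ has geometrically strict normal crossings. The four $D_i$ contain the copy of $W$ over the point $x=(1,0,0)$, $w=z=1$, $u=v=y=0$, and they are real if $K$ is totally real. Adjunction gives $-K_Y=A+5M+2P$. By \eqref{eq:canonical},
\begin{equation}\label{eq:Le}
  L_e=-K_X-D+eG=(1-2e)A+eM+P+2F.
\end{equation}

\begin{lemma}\label{lem:geometry}
  Parts (i) and (ii) of Theorem~\ref{thm:superlog} hold for $X$, $D$, and $G$.
\end{lemma}

\begin{proof}
  By \eqref{eq:Le}, the class $L_e$ is nef for $0\le e\le\frac12$ and ample for $0<e<\frac12$. It is always big, since
  \[
    L_e=\bigl(A+\tfrac12M+\tfrac12P+2F\bigr)+\tfrac12D_0+eG.
  \]

  Let $\pi\colon X\to X'$ be the connected part of the Stein factorization of the morphism defined jointly by $M$, $P$, and $F$. These three classes descend to Cartier classes on $X'$, and $L_{1/2}$ descends to an ample class. A curve $C$ contracted by $\pi$ has $A\cdot C>0$, so $G\cdot C=-2A\cdot C<0$ and $C\subset G$. Conversely, $G$ is the product of the plane with coordinates $x$ and a fivefold, and $\pi$ contracts the planes. Thus $\pi$ is birational with exceptional locus $G$.

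  As $D\sim P+2M-F$, we have $D=\pi^*D'$ for a Cartier divisor $D'$, which is reduced. The class $K_X+D-\frac12G=-L_{1/2}$ is a pullback, and hence it is the pullback of its direct image. This means that
  \[
    K_X+D=\pi^*(K_{X'}+D')+\tfrac12G\quad\text{and}\quad K_X=\pi^*K_{X'}+\tfrac12G.
  \]
  So $X'$ is terminal. The pair $(X',D')$ is divisorially log terminal because it has a log resolution whose exceptional divisor has discrepancy greater than $-1$ \cite[Thm.~2.44]{KM}. This proves (i).

  The class $K_X+D+L_e=eG$ is effective and $\pi$-exceptional, so it has Iitaka dimension zero. As $L_e$ is big, it follows that $a(\Xc_e)=1$. Finally, $U\setminus G$ is the complement of a subset of codimension two in $Y\setminus V(wy)$, which is a tower of affine space bundles over $\PP^2$. Hence $U\setminus G$ is geometrically simply connected, and so is the smooth variety $U$, in which it is dense.
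\end{proof}

\subsection{Integral points and height functions}\label{sec:heights}

In both constructions, the equation of $Y$ defines a flat projective model $\Ym$ in $\PP^9_\Z$ or in the toric scheme. Let $\Xm$ be the blow-up of $\Ym$ in the schematic closure $\Sm$ of $S$.

A rational point on $U\subset Y$ has \emph{primitive coordinates}, which are unique up to signs. On the quadrics, this means that $(x,u,v)\in\Z^4\times\Oc^2$ is a primitive vector. In Section~\ref{sec:weak}, it means that $x$, $(w,u,v)$, and $(y,z)$ are primitive integral vectors. In the next lemma, statements about $y$ are to be ignored for the quadrics.

\begin{lemma}\label{lem:integral}
  A point whose primitive coordinates satisfy $u\Oc+v\Oc=\Oc$ and $y=1$ lies in $\Um(\Z)$. Conversely, the primitive coordinates of the points of $\Um(\Z)$ satisfy $1\le|y|\ll1$, and for each $t\in W(\Q)$, the pairs $(u,v)$ that occur in $\phi^{-1}(t)$ lie in $O(1)$ orbits of $\Oc^\times$, uniformly in $t$.
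\end{lemma}

\begin{proof}
  Suppose that $\gamma u+\gamma'v=1$ at the given point, with $\gamma,\gamma'\in\Oc$. The integral cubic form $\Nm(\gamma u+\gamma'v)$ vanishes on $\Sm$ and takes the value $1$ at the point. So the corresponding section of $\Ym$ avoids $\Sm\cup V(y)$, which contains the image of $\overline D$.

  Conversely, after inverting finitely many primes, $\Um$ is the complement in $\Ym$ of $V(y)$ and the three loci $V(u_i,v_i)$. For a point of $\Um(\Z)$, no other prime can therefore divide $y\Nm(u\Oc+v\Oc)$. For each inverted prime $p$, the $p$-adic valuation of this quantity is finite and locally constant on $U(\Q_p)$, and hence bounded on the compact set $\Um(\Z_p)$. Thus $y$ and the ideal $u\Oc+v\Oc$ are nonzero and range over finite sets. Two proportional pairs that generate the same ideal differ by a unit.
\end{proof}

On the quadrics, a height for $L$ is given in primitive coordinates by
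\begin{equation}\label{eq:height1}
  H_L=\max\{|x|,\norm{u,v}\}\,H_K(u:v)^2.
\end{equation}
In Section~\ref{sec:weak}, the generating sections yield the heights
\[
  H_A=|x|,\qquad H_M=\max\{|w||x|^2,\norm{u,v}\},\qquad H_P=\max\{|z|,|y|H_M\},
\]
and hence
\begin{equation}\label{eq:height2}
  H_{L_e}=H_A^{1-2e}H_M^{e}H_P\,H_K(u:v)^2.
\end{equation}
Other metrics change these functions by bounded factors, which has no effect on the arguments below.

\section{Thin sets}\label{sec:thin}

We now find, for a given thin set, a residue class that avoids it and that meets the unit orbit of a pair of trace zero. Let $j\in\{0,1\}$. Let $\Vm$ be a closed subscheme of $\Aff^{h}_\Z\times\Res_{\Oc/\Z}\Aff^2$ whose generic fiber $V$ is geometrically integral and dominates the second factor. We denote the coordinates on that factor by $(u,v)$.

\begin{prop}\label{prop:thin}
  Let $\eps\in\Oc^\times$ have infinite order, and let $Z\subset V(\Q)$ be thin. There are coprime $\alpha,\beta\in\Oc$, an odd squarefree integer $q>1$, an integer $k_0$, and a vector $\xi\in\Z^h$ with the following properties, in which
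  \[
    n_k=\Tr\bigl(\eps^{(1+j)k}\alpha\beta^j\bigr).
  \]
  \begin{enumerate}
    \item[(i)] We have $n_0=0$, $\sigma_1(\alpha\beta^j)>0$, and $\gcd(n_{k_0},q)=1$.
    \item[(ii)] The reduction of $(\xi,\eps^{k_0}\alpha,\eps^{k_0}\beta)$ modulo $q$ lies in $\Vm(\Z/q\Z)$. It is not the reduction of any point of $Z$ whose coordinates have denominators prime to $q$.
  \end{enumerate}
\end{prop}

\begin{proof}
  There is a smooth dense open subset $V^\circ\subset V$, on which $\Nm(uv)\Tr(uv^j)$ is invertible, with finite \'etale covers $f_i\colon V_i\to V^\circ$ of degree at least two, for $1\le i\le s$, such that each $V_i$ is connected and
  \[
    Z\cap V^\circ(\Q)\subset\bigcup_i f_i(V_i(\Q)).
  \]
  Discarding the covers without rational points, we may assume that the $V_i$ are geometrically integral. Shrinking $V^\circ$ and adding a cover if necessary, we may also assume that $s\ge1$.

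  \subsubsection*{Choosing the exponent}
  Let $\PP(K)$ be the projective plane attached to the $\Q$-vector space $K$. The morphism $V^\circ\to\PP(K)$ given by $uv^j$ is dominant. The lines in $\PP(K)$ are the sets $\{\mu\mid\Tr(\theta\mu)=0\}$ with $\theta\in\PP(K)$. By Bertini's theorem \cite[Thm.~3.3.1]{Lazarsfeld}, the preimage of a general line under a dominant morphism from an irreducible complex variety to a plane is irreducible. Hence, for $\theta$ in a dense open subset of $\PP(K)$, the preimages of the line in $V^\circ$ and in all $V_i$ are geometrically irreducible. By generic smoothness, we may take them to be smooth as well.

  The powers of $\eps^{1+j}$ are Zariski dense in $\PP(K)$. Indeed, they form an infinite subgroup of the torus $(\Res_{K/\Q}\Gm)/\Gm$, which is open in $\PP(K)$. Their closure in this torus is a subgroup of positive dimension defined over $\Q$. The Galois group acts on the rational character space $\{c\in\Q^3\mid\sum c_i=0\}$ through a group containing a $3$-cycle, and hence irreducibly. So the closure is the whole torus.

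  We may therefore take $\theta=\eps^{-(1+j)k_0}$ for some $k_0\in\Z$. Let
  \[
    V'=\{\Tr(\eps^{-(1+j)k_0}uv^j)=0\}\subset V^\circ\quad\text{and}\quad V_i'=f_i^{-1}(V').
  \]
  Each $V_i'\to V'$ is a finite \'etale cover of degree at least two between geometrically integral varieties.

  \subsubsection*{Choosing the residue class}
  Spread out all these data over $\Z[1/N]$, where $6\mid N$. By \cite[Thm.~3.6.2]{Serre}, there is a constant $c<1$ such that
  \[
    \#f_i(V_i'(\F_\ell))\le(c+o(1))\ell^{\dim V'}
  \]
  as $\ell$ runs through the primes that split completely in a certain number field. On the other hand, $\#V'(\F_\ell)\sim\ell^{\dim V'}$ by the Lang--Weil estimate. So there are distinct primes $\ell_i\nmid N$ and points $\omega_i\in V'(\F_{\ell_i})$ that do not lift to $V_i(\F_{\ell_i})$.

  An $\ell_i$-integral point of $V(\Q)$ that reduces to $\omega_i$ lies in $V^\circ$. It does not lie in $f_i(V_i(\Q))$: as $f_i$ is finite, a rational preimage would be $\ell_i$-integral and would reduce to a lift of $\omega_i$.

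  Let $q=\ell_1\cdots\ell_s$. By the Chinese remainder theorem, the $\omega_i$ combine to a point $(\xi,\eps^{k_0}\bar\alpha,\eps^{k_0}\bar\beta)$ of $\Vm(\Z/q\Z)$ that is not the reduction of a point of $Z$. By the definitions of $V^\circ$ and $V'$, the elements $\bar\alpha,\bar\beta\in\Oc/q\Oc$ are invertible, $\Tr(\bar\alpha\bar\beta^j)=0$, and $\Tr(\eps^{(1+j)k_0}\bar\alpha\bar\beta^j)$ is invertible.

  \subsubsection*{Lifting}
  It remains to lift $(\bar\alpha,\bar\beta)$ to a coprime pair for which $\alpha\beta^j$ has trace zero and is positive under $\sigma_1$. Let $\Oc^0\subset\Oc$ be the kernel of the trace. As $\Oc[1/3]=\Z[1/3]\oplus\Oc^0[1/3]$, every element of trace zero modulo an integer prime to $3$ lifts to $\Oc^0$. Adding a suitable multiple of a nonzero element of $\Oc^0$ makes the lift positive under $\sigma_1$.

  If $j=0$, let $\alpha$ be such a lift of $\bar\alpha$. It is prime to $q$, so there is a lift $\beta$ of $\bar\beta$ with $\beta\equiv1\pmod\alpha$.

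  If $j=1$, we use that every ray class modulo $q$ contains infinitely many prime ideals of degree one. This gives a lift $\alpha$ of $\bar\alpha$ that generates a prime ideal $\pf$ of degree one over an unramified prime $p\nmid6q$. Then $\Oc/p^2\Oc$ is the product of $\Oc/\pf^2=\Z/p^2\Z$ and an algebra of rank two, and its element $(p,-p/2)$ has trace zero. Let $\mu\in\Oc^0$ be a common lift of this element and of $\bar\alpha\bar\beta$, with $\sigma_1(\mu)>0$. As $\pf$ divides $\mu$ exactly once, $\beta=\mu/\alpha$ is integral and prime to $\alpha$, and it lifts $\bar\beta$.
\end{proof}

Since $n_0=0$, the sequence in Proposition~\ref{prop:thin} satisfies
\begin{equation}\label{eq:divisibility}
  d\mid n_k\quad\text{whenever}\quad\eps^k\equiv1\pmod{d\Oc}
\end{equation}
for every positive integer $d$.

We apply the proposition to an affine chart $V$ of $Y$. As $V\cap U$ is a dense open subset of both $V$ and $X$, a thin set $Z\subset X(\Q)$ cuts out a thin subset of $V(\Q)$.

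For the quadrics, take $j=1$ and the chart $x_1=1$, and extend $\xi$ to a vector in $\Z^4$ with first entry $1$. Then $Q(\xi)\equiv n_{k_0}\pmod q$, and a point of $U(\Q)$ lies outside $Z$ if its primitive coordinates satisfy
\begin{equation}\label{eq:avoid1}
  x\equiv\xi,\qquad(u,v)\equiv\eps^{k_0}(\alpha,\beta)\pmod q.
\end{equation}

For the variety of Section~\ref{sec:weak}, take $j=0$ and the chart $x_1wy\ne0$. This is an affine space with coordinates
\[
  \Bigl(\frac{x_2}{x_1},\ \frac{z}{ywx_1^2},\ \frac{u}{wx_1^2},\ \frac{v}{wx_1^2}\Bigr).
\]
So a point of $U(\Q)$ lies outside $Z$ if its primitive coordinates satisfy
\begin{equation}\label{eq:avoid2}
  x_1\equiv w\equiv y\equiv1,\qquad(x_2,z)\equiv\xi,\qquad(u,v)\equiv\eps^{k_0}(\alpha,\beta)\pmod q.
\end{equation}

\section{Counting}\label{sec:counting}

Throughout, $B$ is large. In the lower bounds, a thin set $Z$ is fixed, and $\alpha,\beta,q,k_0,\xi$, and $n_k$ are as in Section~\ref{sec:thin}. Implied constants may depend on these data unless they are called absolute. In particular, $H_K(u:v)\ll1$ for all unit multiples $(u,v)$ of $(\alpha,\beta)$.

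\subsection{The definite quadric}

Let $K=\Q(\sqrt[3]2)$, regarded as a subfield of $\R$ by $\sigma_1$, and let $Q=x_1^2+\dots+x_4^2$. The unit
\[
  \eps=(1+\sqrt[3]2+\sqrt[3]4)^{24}>1
\]
generates a subgroup of finite index in $\Oc^\times$, and its two other conjugates have absolute value $\eps^{-1/2}$. By Jacobi's theorem, the number of representations of $n\ge1$ by $Q$ is
\begin{equation}\label{eq:jacobi}
  r_4(n)=8\sum_{d\mid n,\ 4\nmid d}d.
\end{equation}
We first show that many representations lie in a prescribed residue class.

\begin{lemma}\label{lem:quaternions}
  Let $q$ be odd, and let $p\nmid2q$ be a prime. There is a power $m$ of $p$ with the following property. If $n$ is a positive multiple of $m$ prime to $q$ and $\xi\in\Z^4$ satisfies $Q(\xi)\equiv n\pmod q$, then $Q(x)=n$ has at least $q^{-4}r_4(n/m)$ solutions $x\equiv\xi\pmod q$.
\end{lemma}

\begin{proof}
  Regard $Q$ as the norm form of Hamilton's quaternions. Their norm one group is simply connected, and it is isotropic over $\Q_p$. By strong approximation away from $\{p,\infty\}$ \cite[Thm.~7.12]{PR} and Hensel's lemma, each quaternion $\gamma$ of norm $1$ over $\Z/q\Z$ lifts to one of norm $1$ over $\Z[1/p]$. Multiply these finitely many lifts by a power $p^i\equiv1\pmod q$ that clears all denominators. This yields integral lifts $\tilde\gamma$ of norm $m=p^{2i}$.

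  If $g$ is an integral quaternion of norm $n/m$, then $\gamma=\xi g^{-1}$ has norm $1$ modulo $q$. So $x=\tilde\gamma g$ has norm $n$ and is congruent to $\xi$. As $x$ and $\gamma$ determine $g$, each $x$ arises at most $q^4$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
  Let $\Xc$ be as in Section~\ref{sec:quadrics}, with the height \eqref{eq:height1}. We begin with the upper bound. A point of height at most $B$ over $t\in W(\Q)$ has $1\le\norm{u,v}\le T$, where $T=B/H_K(t)^2$. By \eqref{eq:jacobi}, each pair $(u,v)$ admits $O(\norm{u,v}^2\log\log B)$ vectors $x$. Along an orbit of $\eps$, we have
  \[
    \norm{\eps^ku,\eps^kv}=\max\{c_1\eps^k,c_2\eps^{-k/2}\}
  \]
  with $c_1,c_2>0$ independent of $k$. Summing two geometric series shows that the squares of those values that are at most $T$ add up to $O(T^2)$, uniformly in the orbit. By Lemma~\ref{lem:integral} and \eqref{eq:schanuel},
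  \[
    N_{\Xc,\emptyset}(B)\ll\sum_{t\in W(\Q)}\frac{B^2\log\log B}{H_K(t)^4}\ll B^2\log\log B.
  \]

  For the lower bound, note that $n_{k_0}\ne0$, and choose $s$ with $2^s\nmid n_{k_0}$. Let $r$ be a positive multiple of $6q$ with $\eps^r\equiv1\pmod{2^sq}$. Let $\Pc$ be the set of primes $p$ with
  \[
    p\equiv3\pmod{16},\qquad p\equiv2\pmod 9,\qquad p\equiv2\pmod\ell
  \]
  for every prime $\ell\ge5$ dividing $r$. These are the primes in one reduced residue class. We denote their density by $2\delta>0$.

  For $p\in\Pc$, both $p$ and the integer $(p^2-1)/24$ are prime to $r$. Moreover, $\Oc/p\Oc\cong\F_p\times\F_{p^2}$ because $p\equiv2\pmod3$. As $\eps$ is a $24$th power, it follows that
  \begin{equation}\label{eq:order}
    \eps^{(p^2-1)/24}\equiv1\pmod p.
  \end{equation}
  Let $p_0$ be the least element of $\Pc$, and let $m$ be the power of $p_0$ given by Lemma~\ref{lem:quaternions}. For a large parameter $R$, put
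  \[
    \lambda=m\prod_{p\in\Pc,\ p\le R}\frac{p^2-1}{24}.
  \]
  This is prime to $r$, so there is a multiple $k$ of $\lambda$ with $k\equiv k_0\pmod r$ and $\lambda\le k\le r\lambda$.

  By \eqref{eq:order}, we have $\eps^k\equiv1$ modulo $m$ and modulo every $p\in\Pc$ with $p\le R$. By \eqref{eq:divisibility}, all of these numbers divide $n_k$. Furthermore, $n_k\equiv n_{k_0}\pmod{2^sq}$, and $n_k\sim\alpha\beta\eps^{2k}$ as $R\to\infty$, where $\alpha\beta>0$. In particular, the odd part of $n_k/m$ is $\gg n_k$. By Lemma~\ref{lem:quaternions}, \eqref{eq:jacobi}, and Mertens's theorem for progressions, the number of $x\equiv\xi\pmod q$ with $Q(x)=n_k$ is
  \[
    \gg r_4(n_k/m)\gg n_k\prod_{p\in\Pc,\ p_0<p\le R}\Bigl(1+\frac1p\Bigr)\gg\eps^{2k}(\log R)^{2\delta}.
  \]

  The points $(x,\eps^k\alpha,\eps^k\beta)$ are distinct. They are integral by Lemma~\ref{lem:integral} and lie outside $Z$ by \eqref{eq:avoid1}. Their height is at most $B=C\eps^k$ for a constant $C$. Finally, $\log\log B\ll\log k\ll R$ by Chebyshev's bound. Hence
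  \[
    N_{\Xc,Z}(B)\gg B^2(\log\log\log B)^{2\delta}
  \]
  for these values of $B$, which tend to infinity with $R$. This proves \eqref{eq:smooth-lower}.
\end{proof}

\subsection{The split quadric}

From now on, let $K=\Q(\cos(2\pi/7))$, and let
\[
  \eps=(2\cos(2\pi/7))^2.
\]
This field is totally real, and $\eps$ is the square of a unit of infinite order.

\begin{proof}[Proof of Proposition~\ref{prop:real}]
  Let $\Xc$ be as in Section~\ref{sec:quadrics}, with $Q=x_1x_4-x_2x_3$. The geometric assertions were verified there. Let $T$ be large. As $\Oc^\times$ has rank two, there are $\gg(\log T)^2$ units $\eta\equiv\eps^{k_0}\pmod q$ whose conjugates are at most $T^{1/2}$ in absolute value. For each of them, $n=\Tr(\eta^2\alpha\beta)$ satisfies $n\ll T$ and $n\equiv Q(\xi)\pmod q$.

  There are $\gg T^2$ coprime pairs $(x_1,x_2)\equiv(1,\xi_2)\pmod q$ in $[T,2T]^2$. For each of them, choose $0\le x_3<qx_1$ with $x_3\equiv\xi_3\pmod q$ and $x_2x_3\equiv-n\pmod{x_1}$. Then $x_4=(n+x_2x_3)/x_1$ is an integer of size $O(T)$ that is congruent to $\xi_4$ modulo $q$. By Lemma~\ref{lem:integral} and \eqref{eq:avoid1}, we obtain $\gg T^2(\log T)^2$ distinct integral points $(x,\eta\alpha,\eta\beta)$ outside $Z$, all of height $O(T)$.
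\end{proof}

\subsection{Two lemmas on primes}

To make $n_k$ divisible by many primes while $k$ stays small, we need primes $p$ for which $p-1$ has no large prime factor. For $e=\frac12$, it is essential that the exponent in the following lemma is less than $\frac12$. Results of this kind, and the method of proof, are well known; see \cite{Pomerance,Friedlander}. We include the argument because we need a congruence condition and an exponent that does not depend on it.

\begin{lemma}\label{lem:shifted}
  There is an absolute constant $\kappa\in(0,1/20]$ with the following property. If $r$ is a positive multiple of $4$ and $R$ is large in terms of $r$, then there are $\gg_r R/\log R$ primes $p\le R$ with $p\equiv-1\pmod r$ such that no prime factor of $p-1$ exceeds $R^{1/2-\kappa}$.
\end{lemma}

\begin{proof}
  Let $0<\kappa\le1/20$, and let $m$ run through the primes in $(R^{1/2-2\kappa},R^{1/2-\kappa}]$. The sum $\Sigma=\sum_m1/(m-1)$ tends to a positive limit as $R\to\infty$. Consider the pairs $(p,m)$ in which $p\le R$ is a prime with $p\equiv-1\pmod r$ and $p\equiv1\pmod m$. By the Bombieri--Vinogradov theorem, their number is
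  \begin{equation}\label{eq:pairs}
    (1+o(1))\frac{\Sigma R}{\varphi(r)\log R}.
  \end{equation}
  Each $p$ occurs in at most two pairs.

  Call a pair bad if $p-1$ has a prime factor $\ell>R^{1/2-\kappa}$. In that case, $p-1=2hm\ell$ with $h\le R^{3\kappa}$, and $hm\ell\equiv-1\pmod{r/2}$. So $h$ is prime to $r$, and for given $h$ and $m$, the prime $\ell$ lies in one reduced class modulo $r/2$.

  We use the following sieve bound \cite[Thm.~3.12]{HR}. For even $g>0$ and $f\le\log t$, the number of primes $\ell\le t$ in a reduced class modulo $f$ for which $g\ell+1$ is prime is
  \[
    \ll\frac{fg}{\varphi(fg)}\cdot\frac{t}{\varphi(f)(\log t)^2},
  \]
  with an absolute constant. Take $f=r/2$, $g=2hm$, and $t=R/(2hm)\ge R^{1/3}$. The number of bad pairs is then
  \[
    \ll\frac{r}{\varphi(r)^2}\cdot\frac{\Sigma R}{(\log R)^2}
    \sum_{\substack{h\le R^{3\kappa}\\ \gcd(h,r)=1}}\frac1{\varphi(h)}.
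  \]
  Once $R^{3\kappa}\ge r$, the last sum is at most
  \[
    \prod_{p\le R^{3\kappa},\ p\nmid r}\Bigl(1+\frac{p}{(p-1)^2}\Bigr)\ll\frac{\varphi(r)}{r}\,\kappa\log R.
  \]
  All implied constants here are absolute. So for a sufficiently small absolute $\kappa$, at most half of the pairs counted in \eqref{eq:pairs} are bad.
\end{proof}

The second lemma provides solutions of $x_2^2-x_1x_3=\Delta$, uniformly in $\Delta$.

\begin{lemma}\label{lem:split}
  Fix $q\ge1$, and let $T$ be large. For all nonzero integers $\Delta$ with $|\Delta|\le\exp(\sqrt{\log T})$ outside at most $2q$ classes in $\Q^\times/\Q^{\times2}$, there are $\gg_q T/\log T$ primes $\ell\in(T,2T]$ with $\ell\equiv1\pmod q$ and $(\frac\Delta\ell)=1$.
\end{lemma}

\begin{proof}
  Let $\chi_\Delta=(\frac{4\Delta}{\cdot})$. On the primes in $(T,2T]$, the two conditions are detected by
  \[
    \frac1{2\varphi(q)}\sum_{\psi\bmod q}(\psi+\psi\chi_\Delta).
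  \]
  All of these characters have modulus at most $\exp(2\sqrt{\log T})$. By the prime number theorem for characters and Page's theorem \cite[\S\S\,14,\,20]{Davenport}, we have
  \[
    \sum_{T<\ell\le2T}\chi(\ell)\log\ell=o(T)
  \]
  uniformly for nonprincipal characters $\chi$ of such moduli, except for those induced by at most one primitive character $\chi^*$ depending on $T$.

  If $\psi\chi_\Delta$ is induced by the trivial character or by $\chi^*$, then this character and $\psi$ determine the square class of $\Delta$. This excludes at most $2\varphi(q)$ classes. For all other $\Delta$, the sum of $\log\ell$ over the primes in question is $(1+o(1))T/(2\varphi(q))$.
\end{proof}

\subsection{Beyond every power of the logarithm}

Let $\Xc_e$ be as in Section~\ref{sec:weak}, with the height \eqref{eq:height2}. In view of Lemma~\ref{lem:geometry}, it remains to prove parts (iii) and (iv) of Theorem~\ref{thm:superlog}.

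\begin{proof}[Proof of Theorem~\ref{thm:superlog}\,(iii)]
  Let $\kappa$ be as in Lemma~\ref{lem:shifted}, and let $r$ be a positive multiple of $28q$ with $\eps^r\equiv1\pmod q$.

  \subsubsection*{The unit}
  For a small absolute constant $c_0>0$, define $R_0$ and $R$ by
  \[
    R_0=R^{1/2-\kappa}=c_0\log\log B.
  \]
  Let $\Pc$ be the set of primes provided by Lemma~\ref{lem:shifted}, and let $\lambda$ be the least common multiple of the numbers $(p-1)/2$ for $p\in\Pc$. These numbers are congruent to $-1$ modulo $r/2$, so $\lambda$ is prime to $r$. Every prime dividing $\lambda$ is at most $R_0$, and every prime power dividing it is at most $R$. Hence
  \[
    \log\lambda\ll\frac{R_0}{\log R_0}\log R\ll R_0
  \]
  with absolute constants, and we can fix $c_0$ so that $\lambda\le(\log B)^{1/3}$.

  Let $k$ be a multiple of $\lambda$ with $k\equiv k_0\pmod r$ and $0\le k<r\lambda$. Put
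  \[
    (u,v)=\eps^k(\alpha,\beta),\qquad n=n_k=\Tr(u),\qquad T=B^{1/4}.
  \]
  Then $n\ne0$, because $n\equiv n_{k_0}\pmod q$. As $k\ll(\log B)^{1/3}$, we also have
  \begin{equation}\label{eq:small}
    |n|,\ \norm{u,v}\le\exp(\sqrt{\log T}).
  \end{equation}
  Each $p\in\Pc$ is congruent to $-1$ modulo $7$, so it splits completely in $K$. Since $\eps$ is a square, $\eps^{(p-1)/2}\equiv1\pmod p$. By \eqref{eq:divisibility}, every prime in $\Pc$ divides $n$.

  \subsubsection*{The remaining coordinates}
  For each subset $I\subset\Pc$, let
  \[
    w=\prod_{p\in I}(-p)\quad\text{and}\quad\Delta=n/w.
  \]
  Then $w\equiv1\pmod q$, and different subsets give integers $\Delta$ in different square classes. By \eqref{eq:small}, Lemma~\ref{lem:split} applies to all but at most $2q$ of the subsets.

  Fix one to which it applies, and let $x_1$ be one of the $\gg T/\log T$ primes that it provides. Choose $0\le x_2<qx_1$ with $x_2^2\equiv\Delta\pmod{x_1}$ and $x_2\equiv\xi_1\pmod q$, and put $x_3=(x_2^2-\Delta)/x_1$. Then $x$ is primitive, as $x_1\nmid x_2$. Moreover, $|x|\asymp T$ and $w(x_2^2-x_1x_3)=\Tr(u)$.

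  Let $y=1$, and let $z\equiv\xi_2\pmod q$. The resulting point is integral by Lemma~\ref{lem:integral}, and it lies outside $Z$ by \eqref{eq:avoid2}. By \eqref{eq:small}, we have $H_M\asymp|w|T^2$. As $e\le\frac12$, the height \eqref{eq:height2} is
  \[
    \ll|w|^{1/2}\,T\max\{|z|,|w|T^2\}.
  \]
  Since $|w|^{3/2}T^3=B^{3/4+o(1)}$, there is a constant $c_1>0$ such that the height is at most $B$ whenever
  \begin{equation}\label{eq:z}
    \frac{c_1B}{|w|^{1/2}T}\le z\le\frac{2c_1B}{|w|^{1/2}T}.
  \end{equation}
  This leaves $\gg B/(|w|^{1/2}T)$ values of $z$.

  \subsubsection*{Summation}
  Different choices of $I$, $x_1$, and $z$ give different points. Summing over them, we find that
  \[
    N_{\Xc_e,Z}(B)\gg\frac{B}{\log B}\Bigl(\prod_{p\in\Pc}\bigl(1+p^{-1/2}\bigr)-2q\Bigr).
  \]
  As $R^{1/2}=R_0^{1/(1-2\kappa)}\ge R_0^{1+2\kappa}$, the logarithm of the product is
  \[
    \gg\frac{\#\Pc}{R^{1/2}}\gg\frac{R^{1/2}}{\log R}\gg\frac{(\log\log B)^{1+2\kappa}}{\log\log\log B}.
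  \]
  This proves \eqref{eq:superlog} for all sufficiently large $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superlog}\,(iv)]
  Let $Z_0$ be defined by $\Tr(u)=0$, and consider the primitive coordinates of an integral point outside $Z_0$ of height at most $B$. Write $t=(u:v)$. As $w\ne0$, we have $H_M\ge H_A^2$. Hence
  \[
    |x|\,H_P\,H_K(t)^2=H_{L_0}\le H_{L_e}\le B.
  \]
  Since $1\le|y|\ll1$ by Lemma~\ref{lem:integral}, each of $|x|$, $\norm{u,v}$, and $H_K(t)$ is at most $B$. For given $x$, $w$, $u$, and $v$, there are $O(B/(|x|H_K(t)^2))$ choices for $(y,z)$.

  Given $(u,v)$, the integer $w$ divides $\Tr(u)\ne0$, which leaves $B^{o(1)}$ choices. For any integer $\Delta$ and $1\le T\le B$, the equation $x_2^2-x_1x_3=\Delta$ has at most $TB^{o(1)}$ solutions with $|x|\le T$. Indeed, each $x_2$ with $x_2^2\ne\Delta$ contributes $B^{o(1)}$ by the divisor bound, and the at most two other values contribute $O(T)$. By a dyadic decomposition, the sum of $1/|x|$ over all admissible $(w,x)$ is therefore at most $B^{o(1)}$.

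  Finally, the three numbers $\max\{|u_i|,|v_i|\}$ are at most $B$, and their product is at least $1$. So they lie in $[B^{-2},B]$, and each orbit of $\Oc^\times$ contains $O((\log B)^2)$ admissible pairs. Lemma~\ref{lem:integral} and \eqref{eq:schanuel} now give
  \[
    N_{\Xc_e,Z_0(\Q)}(B)\le B^{1+o(1)}\sum_{H_K(t)\le B}H_K(t)^{-2}\le B^{1+o(1)}.\qedhere
  \]
\end{proof}

\begin{remark}\label{rmk:faces}
  Santens counts points near each real stratum of $D$ separately, by means of a continuous weight, and sets aside the strata with an analytic obstruction \cite[\S\,1.2]{Santens}. Such an obstruction comes from a nonconstant regular function on $U$ that has no pole along the boundary components containing the stratum. Our examples apply to this version as well.

  In Theorem~\ref{thm:smooth}, there is no obstruction, because every regular function on $U$ is constant. The points constructed in its proof approach the compact stratum $(D_2\cap D_3)(\R)$, which does not meet $D_1$. In Theorem~\ref{thm:superlog}, they approach the real points of $D_0\cap\dots\cap D_3$, by \eqref{eq:small} and \eqref{eq:z}. This stratum is unobstructed, since it lies on every boundary component. Up to constant factors, the bounds in both theorems thus hold for the count weighted by any nonnegative continuous function on $X(\R)$ that is positive on the respective stratum.
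\end{remark}

\begin{thebibliography}{BDOW26}

\bibitem[AGP94]{AGP} W.~R. Alford, A.~Granville, and C.~Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem[BM90]{BM} V.~V. Batyrev and Yu.~I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. \textbf{286} (1990), 27--43.

\bibitem[BT96]{BT96} V.~V. Batyrev and Yu.~Tschinkel, \emph{Rational points on some Fano cubic bundles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 41--46.

\bibitem[BT98]{BT98} V.~V. Batyrev and Yu.~Tschinkel, \emph{Tamagawa numbers of polarized algebraic varieties}, Ast\'erisque \textbf{251} (1998), 299--340.

\bibitem[BDOW26]{BDOW} C.~Bernert, U.~Derenthal, J.~Ortmann, and F.~Wilsch, \emph{Integral points over number fields: a Clemens complex jigsaw puzzle}, arXiv:2601.08774.

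\bibitem[BCZ03]{BCZ} Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[CLT10]{CLT10} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Igusa integrals and volume asymptotics in analytic and adelic geometry}, Confluentes Math. \textbf{2} (2010), 351--429.

\bibitem[CLT12]{CLT12} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Integral points of bounded height on partial equivariant compactifications of vector groups}, Duke Math. J. \textbf{161} (2012), 2799--2836.

\bibitem[Dav00]{Davenport} H.~Davenport, \emph{Multiplicative number theory}, third ed., Grad. Texts in Math. 74, Springer, 2000.

\bibitem[DW25]{DW} U.~Derenthal and F.~Wilsch, \emph{Iitaka fibrations and integral points: a family of arbitrarily polarized spherical threefolds}, arXiv preprint, May 2025.

\bibitem[Erd56]{Erdos56} P.~Erd\H{o}s, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen \textbf{4} (1956), 201--206.

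\bibitem[Erd71]{Erdos71} P.~Erd\H{o}s, \emph{On the sum $\sum_{d\mid 2^n-1}d^{-1}$}, Israel J. Math. \textbf{9} (1971), 43--48.

\bibitem[FMT89]{FMT} J.~Franke, Yu.~I. Manin, and Yu.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[Fri89]{Friedlander} J.~B. Friedlander, \emph{Shifted primes without large prime factors}, Number theory and applications (Banff, 1988), Kluwer, 1989, 393--401.

\bibitem[HR74]{HR} H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Laz04]{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LST22]{LST} B.~Lehmann, A.~K. Sengupta, and S.~Tanimoto, \emph{Geometric consistency of Manin's conjecture}, Compos. Math. \textbf{158} (2022), 1375--1427.

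\bibitem[LT26]{LT} B.~Lehmann and S.~Tanimoto, \emph{A counterexample to Manin's Conjecture for almost Fano varieties}, arXiv:2611.08890.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Pom80]{Pomerance} C.~Pomerance, \emph{Popular values of Euler's function}, Mathematika \textbf{27} (1980), 84--89.

\bibitem[San23]{Santens} T.~Santens, \emph{Manin's conjecture for integral points on toric varieties}, arXiv:2312.13914.

\bibitem[Sch79]{Schanuel} S.~H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem[Ser08]{Serre} J.-P. Serre, \emph{Topics in Galois theory}, second ed., A K Peters, 2008.

\bibitem[Wil22]{Wilsch} F.~Wilsch, \emph{Integral points of bounded height on a certain toric variety}, arXiv:2202.10909.

\end{thebibliography}

\end{document}
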